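\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\wX}{\widetilde{X}}
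\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{Step #1.}}}

\begin{document}
\title[Multiple structures on Enriques manifolds]{Sharp embedding bounds and Hilbert schemes for multiple structures on Enriques manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14D06, 14D15, 14E20, 14J42}
\keywords{Ropes, Enriques manifolds, smoothing, generalized Kummer varieties, equivariant Hilbert scheme}

\begin{abstract}
Let $Y\subset\PP^N$ be an Enriques manifold of dimension $2n$ and index $d$, and let $\varphi$ be the induced morphism from its universal cover to $\PP^N$. We show that $\varphi$ always deforms to a birational morphism. It never deforms to an embedding if $N\leq 4n$, and it does if $N\geq 4n+1$ and $K_Y(1)$ is globally generated. For the standard quotients of generalized Kummer varieties, we prove that $\varphi$ deforms to an embedding with no hypothesis at all. We also identify the Hilbert scheme of $\PP^N$, near the multiple structures that occur as limits, with an equivariant Hilbert scheme of points. It follows that the Hilbert point of a rope whose conormal bundle is the trace zero module of the cover is smooth exactly when $d\leq 3$. For $d=4$ the singularity is a threefold node times a smooth factor.
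\end{abstract}
\maketitle

\section{Introduction}

Two questions are treated in this article. The first is when the universal cover of an embedded Enriques manifold can be deformed to an embedding in the same projective space. The second is what the Hilbert scheme looks like at the non-reduced schemes to which these embeddings degenerate.

A rope on a smooth variety $Y$ is a thickening of $Y$ by an ideal of square zero which is locally free on $Y$. This ideal is called the conormal bundle, and when it has rank one the rope is a ribbon in the sense of Bayer and Eisenbud (see \cite{BE}). Ribbons on curves were smoothed by Fong and Gonz\'alez (see \cite{Fong}, \cite{Gon}). Gallego, Gonz\'alez and Purnaprajna related the smoothing of ropes to deformations of finite covers in \cite{GGP2} and \cite{GGP3}, and further applications of their method appear in \cite{BGMR}. Their criterion for a cover to deform to an embedding asks for a surjection from the conormal bundle of $Y$ onto the trace zero module of the cover, that is, for an embedded rope.

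The model case for us is that of an Enriques surface. By \cite{GGP1}, each projective embedding of such a surface supports $K3$ carpets, these are limits of $K3$ surfaces, and they are smooth points of the Hilbert scheme. Enriques manifolds of higher dimension were introduced by Oguiso and Schr\"oer and by Boissi\`ere, Nieper-Wisskirchen and Sarti (see \cite{OS}, \cite{BNS}, and \cite{MM} for recent classification results). Their examples have index $2$, $3$ or $4$. Let $i:Y\hookrightarrow\PP^N$ be an Enriques manifold of dimension $2n$ and index $d$, with universal cover $\pi:X\to Y$, and set
\[
\varphi=i\circ\pi,\qquad \sE=\bigoplus_{j=1}^{d-1}K_Y^{\otimes j}.
\]
The work closest to ours is that of Mukherjee and Raychaudhury (see \cite{MR}). Assuming that all the bundles $K_Y^{\otimes j}(1)$ are globally generated, they prove that $\varphi$ deforms to a birational morphism if $N\geq 2n+\lfloor d/2\rfloor$; for $d\leq 3$ they need no assumption for this. Under the same global generation assumption, they prove that embedded ropes with conormal bundle $\sE$ exist and $\varphi$ deforms to an embedding if $N\geq 4n+d-1$. They smooth all such embedded ropes, and show that their Hilbert points are smooth when $d=2$.

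In this paper we improve these results as follows.
\begin{itemize}
\item[(1)] The morphism $\varphi$ always deforms to a birational one. It never deforms to an embedding if $N\leq 4n$. It does if $N\geq 4n+1$ and $K_Y^{\otimes j}(1)$ is globally generated for a single $j$ prime to $d$ (Theorem \ref{main}). So the sharp bound does not depend on the index. The bound $4n+d-1$ is sharp for ropes (Proposition \ref{exist}), so the criterion of \cite{GGP3} cannot reach the new range.
\item[(2)] For the standard quotients of generalized Kummer varieties, which include the examples of index $3$ and $4$ in \cite{OS} and \cite{BNS}, the morphism $\varphi$ deforms to an embedding for \emph{every} embedding of $Y$ (Theorem \ref{kummer}).
\item[(3)] Near any multiple structure whose graded pieces are sums of powers of $K_Y$, the Hilbert scheme of $\PP^N$ is formally isomorphic to an equivariant Hilbert scheme of points (Theorem \ref{hilb}). This gives a necessary and sufficient condition for smoothability (Theorem \ref{smoothing}).
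\item[(4)] We find the local equations of the Hilbert scheme at every embedded rope with conormal bundle $\sE$. The point is smooth if and only if $d\leq 3$ (Theorem \ref{point}). The non-projective ropes are smoothable as well, as complex spaces (Proposition \ref{nonproj}).
\end{itemize}

Behind (3) and (4) is the observation that the universal cover of such a multiple structure is a deformation of $X$ over a fat point. The Hilbert schemes of points that arise go back to Nakamura (see \cite{Nak}). Their singularities were studied by Tonini, whose description by multiplication tables we use (see \cite{Ton}).

One would like to have (2) for every Enriques manifold. We neither prove nor disprove this. Theorem \ref{main} reduces it exactly to the two questions stated in Remark \ref{open}.

Section \ref{prelims} fixes notation and collects what we need on deformations and fat points. Section \ref{MS} describes the multiple structures and the projective spaces in which they exist. Section \ref{SC} contains the results on smoothing and on the Hilbert scheme. In the Appendix (Section \ref{App}) we prove (2), together with a weaker statement for two series of examples built from Enriques surfaces.

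\section{Preliminaries and Notation}\label{prelims}

We work over $\CC$. A \emph{pointed curve} $(T,0)$ is smooth, irreducible and affine, and we shrink it around $0$ whenever convenient.

\subsection{Enriques manifolds.} We use the definition of \cite{MR}. Thus an Enriques manifold of index $d\geq 2$ is a projective manifold $Y=X/G$ of dimension $2n$, where $X$ is a simply connected Calabi--Yau or hyperk\"ahler manifold, $G$ is a cyclic group of order $d$ acting freely, and $K=K_Y$ has order $d$. We have $H^1(\sO_X)=0$, $H^0(T_X)=0$ and $\pi_*\sO_X=\sO_Y\oplus\sE$. We number the characters of $G$ by $\ZZ/d$ so that $K^j$ is the summand of degree $j$. An action of $G$ on a vector space or on an algebra is then the same as a $\ZZ/d$-grading.

Given an embedding $i:Y\hookrightarrow\PP^N$, possibly degenerate or not linearly normal, we write $\sN$ for its normal bundle and put
\[
L=\sO_Y(1),\qquad H=\pi^*L,\qquad \varphi=i\circ\pi=[s_0:\dots:s_N].
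\]
The degree $j$ part of $H^0(X,H)$ is $H^0(Y,L\otimes K^j)$. By Kodaira vanishing and Riemann--Roch, it has dimension $h^0(L)$ for every $j$.

\subsection{Deformations of $\varphi$.} We say that $\varphi$ \emph{deforms to an embedding} if there are a pointed curve $(T,0)$, a smooth projective family $\sX\to T$ and a $T$-morphism $\Phi:\sX\to\PP^N_T$ such that $\Phi_0=\varphi$ and $\Phi_t$ is a closed immersion for $t\neq0$. Deformation to a birational morphism is defined in the same way. We say that $H$ is \emph{very ample up to deformation} if $(X,H)$ is the central fibre of a smooth polarized family $(\sX,\sH)$ over a pointed curve with $\sH_t$ very ample for $t\neq 0$.

Let $B$ be a local Artinian $\CC$-algebra with an action of $G$. An \emph{equivariant deformation} of $\varphi$ over $B$ is a deformation $\varphi_B:X_B\to\PP^N$ of $\varphi$ together with an action of $G$ on $X_B$. The action is required to extend the one on $X$, to cover the one on $\Spec B$, and to leave $\varphi_B$ invariant.

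\begin{lemma}\label{defphi}
Let $U=H^0(X,\pi^*\sN)$, and let $P$ be the completed local ring of the affine space $U$ at the origin, with its linear action of $G$. Isomorphism classes of equivariant deformations of $\varphi$ over $B$ correspond bijectively, and functorially in $B$, to equivariant local homomorphisms $P\to B$. Moreover
\begin{equation}\label{D}
D:=\dim U=(N+1)\,d\,h^0(L)-1+h^1(T_X)-h^2(\sO_X).
\end{equation}
\end{lemma}

\begin{proof}
Since $\varphi$ is unramified, its deformations have no non-trivial automorphisms. Hence its deformation functor is pro-representable, with tangent space $U$. The functor is unobstructed (see \cite[Lemmas 3.1, 3.2]{MR}), because the pair $(X,H)$ is unobstructed and $H^1(H)=0$ allows us to lift sections.

The group $G$ acts on the functor by changing the identification of the closed fibre with $X$, and an action of a finite group on a power series ring can be linearized. A homomorphism $P\to B$ is equivariant precisely when each $g\in G$ lifts to $X_B$ in the required way. The lifts are unique, so they form an action.

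Finally, let $\Sigma$ be the Atiyah extension of $T_X$ by $\sO_X$ given by $c_1(H)$. The map $H^1(T_X)\to H^2(\sO_X)$ is onto (see \cite[1.8]{Hu} for the hyperk\"ahler case). So $h^0(\Sigma)=1$ and $h^1(\Sigma)=h^1(T_X)-h^2(\sO_X)$. The sequence $0\to\Sigma\to H^{\oplus N+1}\to\pi^*\sN\to0$ now gives \eqref{D}.
\end{proof}

\subsection{Fat points with a cyclic action.} Let $(A,\fm)$ be a local Artinian $\CC$-algebra with an action of $G$. An \emph{equivariant smoothing} of $A$ is a finite flat family $\sC\to T$ over a pointed curve, with a fibrewise action of $G$, such that $\sC_0=\Spec A$ and the other fibres are reduced. We will use two simple facts.
\begin{itemize}
\item[(F1)] An equivariant morphism from $\Spec A$ to a representation $V$ of $G$ extends equivariantly to $\sC$, by lifting homogeneous elements of $A$. If it is a closed immersion, so is $\sC\to V\times T$ after shrinking $T$.
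\item[(F2)] If $A$ is the regular representation, then so is $H^0(\sO_{\sC_t})$. Hence $\sC_t$ is a single free orbit for $t\neq0$.
\end{itemize}

Following \cite{Ton}, let $\sR_d$ be the affine scheme of commutative associative multiplication tables
\[
e_ie_j=\psi_{ij}e_{i+j}\qquad(i,j\in\ZZ/d,\quad e_0=1).
\]
Its coordinates are the $\psi_{ij}=\psi_{ji}$ with $i,j\neq0$. With the convention $\psi_{0j}=1$, its equations are
\begin{equation}\label{assoc}
\psi_{ij}\psi_{i+j,k}=\psi_{jk}\psi_{i,j+k}.
\end{equation}
Tonini proved that $\sR_d$ is smooth only for $d\leq3$ and is reducible for $d\geq 8$. We include the elementary computations that we need.

\begin{lemma}\label{tables}
\begin{itemize}
\item[(1)] The open set where all $\psi_{ij}\neq0$ is irreducible of dimension $d-1$ and parametrizes reduced algebras. Its closure contains the origin.
\item[(2)] We have $\sR_2\cong\mathbb{A}^1$, $\sR_3\cong\mathbb{A}^2$ and $\sR_4\cong\{xy=zw\}\subset\mathbb{A}^4$.
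\item[(3)] For $d\geq3$ the tangent space of $\sR_d$ at the origin has dimension $\binom d2-\lfloor d/2\rfloor$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Such a table is obtained from $\CC[z]/(z^d-1)$ by rescaling $z,\dots,z^{d-1}$. So the open set is one orbit of $(\CC^*)^{d-1}$, with finite stabilizer. The table of the basis $1,tz,\dots,tz^{d-1}$ tends to the origin as $t\to0$.

(2) For $d=2$ there is no equation. For $d=3$ the only equation is $\psi_{12}=\psi_{11}\psi_{22}$. For $d=4$ we get
\[
\psi_{22}=\psi_{12}\psi_{23},\qquad \psi_{13}=\psi_{11}\psi_{23}=\psi_{12}\psi_{33}.
\]
The two remaining equations, $\psi_{11}\psi_{22}=\psi_{12}\psi_{13}$ and $\psi_{33}\psi_{22}=\psi_{23}\psi_{13}$, follow from these.

(3) The only coordinates that can occur linearly in a non-trivial equation \eqref{assoc} are the $\lfloor d/2\rfloor$ coordinates $\psi_{i,-i}$. Each of them vanishes on the tangent space, since $\psi_{i,-i}=\psi_{-i,k}\psi_{i,k-i}$ for any $k\neq0,i$.
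\end{proof}

\section{Multiple structures supported on Enriques manifolds}\label{MS}

Ropes do not exist in the whole range in which $\varphi$ deforms to an embedding, so we work with a larger class of thickenings.

\begin{definition}
Let $\wY$ be a scheme of finite type with $\wY_{\rm red}=Y$ and nilradical $\sI$. We call $\wY$ \emph{numerically flat} if each $\sI^k/\sI^{k+1}$ is a direct sum of powers of $K$. If moreover $\bigoplus_{k\geq1}\sI^k/\sI^{k+1}\cong\sE$, we call $\wY$ an \emph{$\sE$-structure}.
\end{definition}

The $\sE$-structures with $\sI^2=0$ are the ropes with conormal bundle $\sE$. The cover $\pi$ extends uniquely to an \'etale $G$-cover $\wX\to\wY$. We call $A=H^0(\sO_{\wX})$, with its action of $G$, the \emph{algebra} of $\wY$.

\begin{lemma}\label{structure}
Let $\wY$ be numerically flat. Then $H^1(\sO_{\wX})=0$, the algebra $(A,\fm)$ is local Artinian, and $\wX\to\Spec A$ is flat with closed fibre $X$. Moreover
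\begin{equation}\label{graded}
\sI^k/\sI^{k+1}\cong\bigoplus_{j\in\ZZ/d}(\fm^k/\fm^{k+1})_j\otimes K^{-j}.
\end{equation}
In particular, $\wY$ is an $\sE$-structure if and only if $A$ is the regular representation.
\end{lemma}

\begin{proof}
Let $\sJ=\sI\sO_{\wX}$. Each $\sJ^k/\sJ^{k+1}$ is a trivial bundle on $X$. Since $H^1(\sO_X)=0$, descending induction gives $H^1(\sJ^k)=0$ for all $k\geq0$. Putting $A^{(k)}=H^0(\sJ^k)$, we see that the evaluation maps
\begin{equation}\label{eval}
(A^{(k)}/A^{(k+1)})\otimes\sO_X\longrightarrow\sJ^k/\sJ^{k+1}
\end{equation}
are isomorphisms. So $A$ is local Artinian, and $\fm=A^{(1)}$ generates $\sJ$. Then $\fm^k\subset A^{(k)}$ generates $\sJ^k$, and hence maps onto $A^{(k)}/A^{(k+1)}$. Another descending induction gives $\fm^k=A^{(k)}$. The bijectivity of \eqref{eval} is now the local criterion of flatness (see \cite[Theorem 22.3]{Mat}). Taking invariants in \eqref{eval} gives \eqref{graded}.
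\end{proof}

The next result determines the projective spaces in which a given algebra occurs. For ropes with conormal bundle $\sE$, part (2) is contained in \cite[Propositions 3.4, 3.5]{MR}, and we use the same dimension count.

\begin{proposition}\label{exist}
Let $(A,\fm)$ be a local Artinian algebra with an action of $G$. Let $e_1,\dots,e_r$, with $r\geq1$, be a minimal system of homogeneous generators of $\fm$, of degrees $j_1,\dots,j_r$.
\begin{itemize}
\item[(1)] If $Y\subset\PP^N$ supports a numerically flat $\wY\subset\PP^N$ with algebra $A$, then $N\geq4n+r$.
\item[(2)] If $N\geq 4n+r$ and each $L\otimes K^{-j_a}$ is globally generated, then such a $\wY$ exists.
\end{itemize}
In particular, there is no embedded rope with conormal bundle $\sE$ when $N<4n+d-1$.
\end{proposition}

\begin{proof}
Put $c=N-2n$ and $h=c_1(L)$.

(1) The embedding gives a surjection $\sN^*\to\sI/\sI^2$. The target has rank $r$ and its rational Chern classes vanish. Hence $c_k(\sN)=0$ in rational cohomology for $k=c-r+1$, and $1\leq k\leq c$. The bundle $\sN(-1)$ is globally generated, so its Chern classes have non-negative degree. If $k\leq2n$, then
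\[
c_k(\sN)\cdot h^{2n-k}=\sum_{j=0}^k\binom{c-j}{k-j}c_j(\sN(-1))\cdot h^{2n-j}\geq\binom ck h^{2n}>0,
\]
which is a contradiction. So $k>2n$, that is, $N\geq4n+r$.

(2) By the Euler sequence, $W_a=H^0(L\otimes K^{-j_a})^{\oplus N+1}$ generates $\sN\otimes K^{-j_a}$. An element $w=(w_a)\in\bigoplus_aW_a$ defines a homomorphism $\nu_w:\sN^*\to\bigoplus_aK^{-j_a}$. The elements $w$ for which $\nu_w$ is not onto at a given point form a subset of codimension $c-r+1>2n$. So $\nu_w$ is surjective for general $w$.

Let $\wY=(X\times\Spec A)/G$, which is numerically flat with algebra $A$. The entries of $(s_0,\dots,s_N)+\sum_ae_aw_a$ are invariant sections of $H\otimes A$. They define a morphism $\wY\to\PP^N$ extending $i$, and the induced map $\sN^*\to\sI/\sI^2$ is $\nu_w$. Thus $\sO_{\PP^N}$ maps onto $\sO_{\wY}/\sI^2$. As $\sI$ is nilpotent, it maps onto $\sO_{\wY}$.
\end{proof}

\section{Smoothing and the Hilbert scheme}\label{SC}

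We begin with the deformations of $\varphi$. The hyperk\"ahler and Calabi--Yau cases are treated together.

\begin{theorem}\label{main}
Let $Y$ be an Enriques manifold of dimension $2n$ and index $d$, and let $i:Y\hookrightarrow\PP^N$ be any embedding.
\begin{itemize}
\item[(i)] The morphism $\varphi$ deforms to a finite morphism which is birational onto its image.
\item[(ii)] It deforms to an embedding if and only if $N\geq4n+1$ and $H$ is very ample up to deformation.
\item[(iii)] If $L\otimes K^j$ is globally generated for some $j$ prime to $d$, then $H$ is very ample. In this case $\varphi$ deforms to an embedding if and only if $N\geq4n+1$.
\end{itemize}
\end{theorem}

\begin{proof}
\step{1} We prove (i). Choose $0\neq v\in H^0(L\otimes K)\subset H^0(H)$ and a point $y\in Y$ with $v(y)\neq0$. After a change of coordinates, $y=[1:0:\dots:0]$ and $s_1/s_0,\dots,s_{2n}/s_0$ are local coordinates on $Y$ at $y$. Note that $N>2n$, and set
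\[
\varphi_t=[s_0:\dots:s_{N-1}:s_N+tv].
\]
For $t$ in a Zariski neighbourhood of $0$ this is a morphism, and it is finite since $H$ is ample.

Let $\pi^{-1}(y)=\{x_1,\dots,x_d\}$. This set has a neighbourhood in which $s_1,\dots,s_{2n}$ have no other common zero. By compactness, the fibre of $\varphi_t$ through $x_1$ lies in that neighbourhood when $|t|$ is small, and hence lies in $\pi^{-1}(y)$. The function $v/s_0$ takes $d$ distinct values on $\pi^{-1}(y)$, because $G$ acts on it by a faithful character. So for small $t\neq0$ this fibre is the reduced point $x_1$. Having a fibre of length one is a Zariski open condition on $t$, and it implies that $\varphi_t$ is birational onto its image.

\step{2} We prove that the conditions in (ii) are necessary. This is clear for the second one. Let $\Phi$ be a deformation to an embedding, and suppose that $c=N-2n\leq2n$. All the $\Phi_t$ are unramified, so their normal bundles form a vector bundle on $\sX$. With $h$ the hyperplane class, the number
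\[
\lambda=\int_{\sX_t}c_c(\sN_{\Phi_t})\cdot h^{2n-c}
\]
is therefore independent of $t$. By the self-intersection formula, the corresponding number for a smooth subvariety of codimension $c$ in $\PP^N$ is the square of its degree. Taking $t\neq0$ gives $\lambda=d^2(\deg Y)^2$. Taking $t=0$, where the normal bundle is $\pi^*\sN$, gives $\lambda=d(\deg Y)^2$. This contradicts $d\geq2$.

\step{3} We prove that the conditions in (ii) are sufficient. Let $f:\sX\to T$ and $\sH$ show that $H$ is very ample up to deformation. By Kodaira vanishing, $f_*\sH$ is locally free and commutes with base change. The total space of $(f_*\sH)^{\oplus N+1}$ is irreducible, and $(s_0,\dots,s_N)$ lies in the open set of tuples without base points. The tuples that define embeddings form another open set. It is non-empty by general projection, since $N\geq2\dim X+1$. The normalization of a curve through $(s_0,\dots,s_N)$ which meets this set gives $\Phi$.

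\step{4} We prove (iii). The sections of $L$ separate tangent vectors of $X$, and they separate points in different orbits. Given an orbit, choose $s\in H^0(L)$ and $v\in H^0(L\otimes K^j)$ which do not vanish on it. As $j$ is prime to $d$, the function $v/s$ separates the points of the orbit.
\end{proof}

We turn to the limits of these embeddings. Let $\wY\subset\PP^N$ be numerically flat with algebra $A$. By Lemma \ref{structure}, the morphism $\wX\to\PP^N$ is an equivariant deformation of $\varphi$ over $A$. By Lemma \ref{defphi}, it is classified by an equivariant morphism
\[
C:=\Spec A\longrightarrow U.
\]
We write $\Hilb(U)^G$ for the Hilbert scheme of $G$-invariant finite subschemes of $U$.

\begin{theorem}\label{hilb}
The morphism $C\to U$ is a closed immersion, and there is an isomorphism
\[
\widehat{\sO}_{\Hilb(\PP^N),[\wY]}\cong\widehat{\sO}_{\Hilb(U)^G,[C]}.
\]
Over the spectrum of this ring, a fibre of the universal subscheme of $\PP^N$ is smooth if and only if the corresponding fibre of the universal subscheme of $U$ is reduced.
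\end{theorem}

\begin{proof}
\step{1} We show that $C\to U$ is injective on tangent vectors. Suppose that a non-zero tangent vector $\Delta=\Spec\CC[\epsilon]\subset C$ maps to zero. Then the closed subscheme $\wX\times_C\Delta$ of $\wX$ is isomorphic to $X\times\Delta$, and it maps to $\PP^N$ through the projection to $X$. This is impossible, because $\wX\to\wY\subset\PP^N$ is unramified.

\step{2} We pass from deformations of $\wY$ to deformations of $C$. Let $R$ be a local Artinian algebra with trivial action, and let $\sY\subset\PP^N_R$ be a flat deformation of $\wY$. Let $\sX\to\sY$ be the \'etale $G$-cover extending $\pi$, and put $B=H^0(\sO_{\sX})$.

Since $H^1(\sO_{\wX})=0$, induction on the length gives $H^1(\sO_{\sX}\otimes_RM)=0$ for every finite $R$-module $M$. So the functor $M\mapsto H^0(\sO_{\sX}\otimes_RM)$ is exact, and it therefore equals $M\mapsto B\otimes_RM$. Thus $B$ is finite and free over $R$, with $B\otimes_R\CC=A$.

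By Lemma \ref{structure} and the fibrewise criterion of flatness, $\sX$ is flat over $B$. Hence $\sX\to\PP^N$ is an equivariant deformation of $\varphi$ over $B$. Its classifying map gives an equivariant morphism $\Spec B\to U_R$. This is a closed immersion by Step 1 and Nakayama's lemma.

\step{3} We construct the inverse. Let $\Spec B\subset U_R$ be an invariant flat deformation of $C$. Lemma \ref{defphi} gives an equivariant deformation $X_B\to\PP^N$. The quotient $\sY=X_B/G$ is flat over $R$ with closed fibre $\wX/G=\wY$. The morphism $\sY\to\PP^N_R$ is a closed immersion, because it is one on the closed fibre. Since $X_B\to\sY$ is the \'etale cover extending $\pi$ and $H^0(\sO_{X_B})=B$, the two constructions are inverse to each other. They are functorial in $R$, so the complete local rings are isomorphic.

\step{4} We compare the fibres. Let $R$ now be the common complete local ring, with universal families $\sY\subset\PP^N_R$ and $\Spec B\subset U_R$. By Grothendieck's existence theorem, $\pi$ extends to an \'etale cover $\sX\to\sY$. By the theorem on formal functions, $H^0(\sO_{\sX})=B$. The proper morphism $\sX\to\Spec B$ is flat along its closed fibre $X$ by the fibrewise criterion. As $X$ is smooth and $B$ is local, this morphism is smooth and surjective. So both arrows in
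\[
\sY\longleftarrow\sX\longrightarrow\Spec B
\]
are smooth surjections over $R$, and the last assertion follows.
\end{proof}

\begin{theorem}\label{smoothing}
Let $\wY\subset\PP^N$ be a numerically flat multiple structure on an Enriques manifold, with algebra $A$.
\begin{itemize}
\item[(i)] The scheme $\wY$ is a flat limit of smooth subschemes of $\PP^N$ if and only if $A$ has an equivariant smoothing.
\item[(ii)] This condition holds for every rope with conormal bundle $\sE$. If $d\leq4$, it holds for every $\sE$-structure.
\item[(iii)] If it holds and $\wY$ is an $\sE$-structure, then there is a deformation $\Phi$ of $\varphi$ to an embedding whose image is a flat family with central fibre $\wY$. The other fibres are hyperk\"ahler or Calabi--Yau manifolds, according to the type of $X$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) A point of a Noetherian scheme lies in the closure of an open set if and only if that open set has non-empty preimage in the spectrum of the completed local ring. So by Theorem \ref{hilb}, $\wY$ is a limit of smooth subschemes exactly when $C$ is a limit of reduced invariant subschemes of $U$. By (F1), this means that $A$ has an equivariant smoothing.

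(ii) The algebra of an $\sE$-structure is given by a point of $\sR_d$, which is the origin in the case of a rope. For $d\leq4$ the scheme $\sR_d$ is irreducible by Lemma \ref{tables} (2). Both claims follow from Lemma \ref{tables} (1).

(iii) Let $\sY\subset\PP^N_T$ be a smoothing over a pointed curve. After an \'etale base change, $\pi$ extends to an \'etale $G$-cover $\sX'\to\sY$ (see \cite[Theorem 3.1]{Ar}). Let $\sX'\to\sC\to T$ be the Stein factorization. Since $H^1(\sO_{\wX})=0$, we have $\sC_0=C$. As in Step 4 above, after shrinking $T$ the morphism $\sX'\to\sC$ is smooth and $\sC$ is an equivariant smoothing of $A$. By (F2), for $t\neq0$ the group $G$ permutes the $d$ components of $\sX'_t$ simply transitively. So each of them maps isomorphically onto $\sY_t$.

Let $T'$ be the normalization of a component of $\sC$, pointed over $0$. Let $\Phi$ be the induced morphism $\sX'\times_{\sC}T'\to\PP^N_{T'}$. It is a deformation of $\varphi$ to an embedding. Its image is $\sY\times_TT'$, because both schemes are flat over $T'$ and they agree away from the marked point.
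\end{proof}

The case of ropes in (ii) and (iii) is due to \cite[Theorems 4.1, 4.2]{MR}. In smaller projective spaces, other structures take their place.

\begin{remark}
Suppose that $L\otimes K^j$ is globally generated, with $j$ prime to $d$. The algebra $\CC[z]/(z^d)$ with $\deg z=-j$ is the regular representation, and $z^d=t$ is an equivariant smoothing of it. By Proposition \ref{exist} and Theorem \ref{smoothing}, $Y$ supports a smoothable $\sE$-structure in $\PP^N$ if and only if $N\geq4n+1$. For $N\leq4n+d-2$, none of these structures is a rope.
\end{remark}

We can now describe the Hilbert point of a rope for every index. Its smoothness for $d=2$ is \cite[Proposition 4.3]{MR}.

\begin{theorem}\label{point}
Let $\wY\subset\PP^N$ be a rope with conormal bundle $\sE$ on an Enriques manifold of index $d$, and let $D$ be as in \eqref{D}. Then
\[
\widehat{\sO}_{\Hilb(\PP^N),[\wY]}\cong\widehat{\sO}_{\sR_d,0}[[x_1,\dots,x_{D-d+1}]].
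\]
In particular:
\begin{itemize}
\item[(1)] the point $[\wY]$ is smooth if and only if $d\leq3$;
\item[(2)] for $d=4$ the Hilbert scheme is formally the product of $\{xy=zw\}\subset\mathbb{A}^4$ with a smooth germ;
\item[(3)] for $d\geq3$ we have $h^0(\sN_{\wY/\PP^N})=D+\binom{d-1}2-\lfloor d/2\rfloor$.
\end{itemize}
\end{theorem}

\begin{proof}
Here $\fm^2=0$, and $\fm$ is one-dimensional in each non-zero degree. By Theorem \ref{hilb}, the map $U^*\to\fm$ is an equivariant linear surjection. Choose $\xi_j\in U^*$ of degree $j$, for $1\leq j\leq d-1$, mapping to a basis of $\fm$, and put $\xi_0=1$. Choose also a homogeneous basis $\eta_1,\dots,\eta_{D-d+1}$ of the kernel.

Let $\Spec B\subset U_R$ be an invariant flat deformation of $C$ over a local Artinian algebra $R$. By Nakayama's lemma, the degree $j$ part of $B$ is free with basis $\xi_j$. So in $B$ we have
\[
\xi_i\xi_j=\psi_{ij}\xi_{i+j},\qquad\eta_a=x_a\xi_{\deg\eta_a},
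\]
for unique elements $\psi_{ij}$ ($i,j\neq0$) and $x_a$ of the maximal ideal of $R$. The $\psi_{ij}$ satisfy \eqref{assoc}. Conversely, any such elements define an invariant flat deformation of $C$. Together with Theorem \ref{hilb}, this proves the isomorphism.

Parts (2) and (3), and the smoothness for $d\leq3$, follow from Lemma \ref{tables}. That lemma also gives a component of dimension $D$ through $[\wY]$. For $d\geq4$ we have $\binom{d-1}2>\lfloor d/2\rfloor$, so the point is singular.
\end{proof}

The singular case does occur. Enriques manifolds of index $4$ exist by \cite{OS} and \cite{BNS}, and their sufficiently positive embeddings support ropes by Proposition \ref{exist}.

When $X$ is hyperk\"ahler, a very general abstract rope with conormal bundle $\sE$ is not projective (see \cite[Proposition 3.4]{MR}). The same method smooths these ropes too.

\begin{proposition}\label{nonproj}
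Every rope $\wY$ on $Y$ with conormal bundle $\sE$ is the central fibre of a proper flat family of complex spaces over a disc whose other fibres are small deformations of $X$.
\end{proposition}

\begin{proof}
The Kuranishi family of $X$ has a smooth base, and it is universal since $H^0(T_X)=0$. So $G$ acts on the family, and we may take the base to be a ball in the representation $H^1(T_X)$. By Lemma \ref{structure}, $\wX$ is the pullback of this family along an equivariant map $\Spec A\to H^1(T_X)$. The identification is equivariant because it is unique.

By Lemma \ref{tables} (1), $A$ has an equivariant smoothing $\sC\to T$, and by (F1) the map extends to $\sC$. Over a small disc in $T$ it lands in the ball, so we can pull back the Kuranishi family. After shrinking the disc, $G$ acts freely on the pullback. The quotient is proper and flat over the disc, with central fibre $\wY$. By (F2), each other fibre is isomorphic to a fibre of the Kuranishi family.
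\end{proof}

\section{Appendix: removing the hypotheses in the standard examples}\label{App}

Here we verify the two conditions of Theorem \ref{main} (ii) for arbitrary embeddings of the standard examples. The inequality $N\geq4n+1$ is obtained in \cite[Section 5]{MR} for sixfolds of index two and known hyperk\"ahler type, by a computation with Chern classes. We use instead the following theorem, which applies in all dimensions. For numerical results on base point freeness of general polarized hyperk\"ahler manifolds, which we do not use, see \cite{Pil}.

\begin{theorem}[Zak, {\cite[Chapter V, \S2]{Zak}}]\label{zak}
If $V\subset\PP^{N}$ is a smooth variety of dimension $m$ and $N\leq2m$, then $h^0(\sO_V(1))\leq\binom{m+2}2$. Equality holds only if $(V,\sO_V(1))\cong(\PP^m,\sO(2))$.
\end{theorem}

Let $E$ and $F$ be elliptic curves, and let $\zeta$ be an automorphism of $(F,0)$ of order $d\geq2$. Let $Q\subset E\times F$ be a finite subgroup which is stable under $(1,\zeta)$ and meets both factors trivially. Put $S=(E\times F)/Q$. Let $G$ be a cyclic group of order $d$ of affine automorphisms of $S$, with a generator whose linear part is induced by $(1,\zeta)$.

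For $\ell=n+1\geq3$, let $X\subset S^{[\ell]}$ be the generalized Kummer variety of dimension $2n$. If $G$ preserves $X$ and acts freely on it, we call $Y=X/G$ a \emph{standard Kummer quotient}. These are the examples obtained from bielliptic surfaces in \cite[Section 6]{OS}; see also \cite{BNS} and \cite[Example 2.8]{MR}.

\begin{theorem}\label{kummer}
Let $Y\subset\PP^N$ be any embedding of a standard Kummer quotient of dimension $2n$. Then $N\geq4n+1$, the bundle $H$ is very ample, and $\varphi$ deforms to an embedding. If $d=2$, then $Y$ supports smoothable ribbons in $\PP^N$ with conormal bundle $K_Y$.
\end{theorem}

\begin{proof}
Put $\tau=|Q|$. If $(x,y)\in Q$, then $(0,\zeta y-y)\in Q$, so $\zeta y=y$. Thus $Q$ embeds in $F^\zeta$, and $\tau$ divides $4,3,2,1$ for $d=2,3,4,6$ respectively. Also $d$ divides $\chi(\sO_X)=\ell$. In particular $\tau\leq\ell$.

Recall from \cite{Be} that $\Pic X=\operatorname{NS}(S)\oplus\ZZ\delta$, where $2\delta$ is the class of the exceptional divisor. We write $M_\ell$ for the class induced by a line bundle $M$ on $S$. It depends only on the numerical class of $M$, and $\det M^{[\ell]}|_X=M_\ell-\delta$. An affine automorphism of $S$ that preserves $X$ acts on $\Pic X$ through its linear part.

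Write $H=M_\ell-k\delta$. Since $H$ is $G$-invariant, the pullback of $M$ to $E\times F$ has no component in $H^1(E)\otimes H^1(F)$. Let $(a,b)$ be its bidegree. The Beauville--Bogomolov square of $H$ is then $2m$, where $m$ is the integer
\[
m=ab/\tau-\ell k^2.
\]

\step{1} We show that $m\geq5$. Since $H$ is positive on curves contracted by the Hilbert--Chow morphism, we have $k\geq1$. A general pencil in $|\ell\cdot0|$ on $E\subset S$ gives a curve in $X$ on which $M_\ell$ has degree $a$ and $\delta$ has degree $\ell$. The same applies to $F$. Therefore
\begin{equation}\label{ab}
a,b\geq k\ell+1.
\end{equation}
As $\tau\leq\ell$, this gives $m>2k$, which settles the case $k\geq2$.

Let $k=1$. If $\tau\leq2\ell/3$, then $m>\ell/2+3>4$. Otherwise $\tau=\ell\in\{3,4\}$, and $\ell$ divides $ab$. Then \eqref{ab} gives $ab\geq24$ for $\ell=3$ and $ab\geq36$ for $\ell=4$. In both cases $m\geq5$.

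\step{2} We show that $N\geq4n+1$. The Riemann--Roch formula of \cite{Br} gives
\[
h^0(L)=\frac{\ell}{d}\binom{m+n}{n}\geq\binom{n+5}{5}.
\]
For $n\geq2$ we have $(n+2)(n+3)(n+4)(n+5)>120(2n+1)$. Hence $h^0(L)>\binom{2n+2}2$, and Theorem \ref{zak} applies.

\smallskip
Let $\phi$ be the morphism defined by $|H|$. Since $L$ is very ample, $\phi$ is unramified and each of its fibres lies in an orbit of $G$. To prove that $H$ is very ample, it remains to show that $\phi$ is injective.

\step{3} We show that $\phi$ is injective when $\tau=1$. Let $W\subset E\times F$ be a subscheme of length $w$. Its scheme-theoretic images $W_1\subset E$ and $W_2\subset F$ have length at most $w$. The sections of a general line bundle of given degree $\geq w$ on $E$ restrict surjectively to $W_1$, and likewise for $F$ and $W_2$. Since $W\subset W_1\times W_2$, we obtain:
\begin{itemize}
\item[($*$)] if $M'$ is a general exterior product of line bundles of given degrees $\geq w$, then $H^0(M')\to H^0(M'|_W)$ is onto.
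\end{itemize}

Write $H=(k-1)H_0+H_1$, where $H_0$ and $H_1$ are of the form $M'_\ell-\delta$, with $M'$ of bidegree $(\ell,\ell)$ for $H_0$. By \eqref{ab}, both degrees are at least $\ell+1$ for $H_1$. The bundles $H_0$ and $H_1$ do not depend on the choice of $M'$ in its numerical class. So ($*$) with $w=\ell$ shows that $H_0$ has no base points.

Let $Z\neq Z'$ be points of $X$. Choose $W$ of length $\ell+1$ with $Z'\subset W\subset Z\cup Z'$. For $H_1$, choose $M'$ satisfying ($*$) for both $W$ and $Z$. There is a section $\sigma_1$ of $M'$ which vanishes on $Z'$ but not on $W$, and hence not on $Z$. Complete it to sections $\sigma_1,\dots,\sigma_\ell$ that restrict to a basis of $H^0(M'|_Z)$. The section $\sigma_1\wedge\dots\wedge\sigma_\ell$ of $H_1$ vanishes at $Z'$ and not at $Z$. Thus $H_1$ separates points, and so does $H$.

\step{4} We show that $\phi$ is injective when $\tau>1$. As a set, the fibre of $\phi$ through $Z$ is $G'Z$, where $G'\subset G$ is the stabilizer of $\phi(Z)$. Suppose that $G'$ has order $e>1$. Let $g$ be a generator of $G'$, with linear part $g_0$.

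Translation by $t\in S[\ell]$ preserves $X$ and the class of $H$, so it permutes the fibres of $\phi$. The fibre through $Z+t$ therefore has $e$ points. Since $G'$ is the only subgroup of $G$ of order $e$, this fibre is $G'(Z+t)$. Hence $g(Z+t)=g'Z+t$ for some $g'\in G'$, and $g'\neq1$ because the action is free. In other words,
\[
gZ+(g_0-1)t=g'Z.
\]
For a fixed $g'$, at most $\ell$ translations take $gZ$ to $g'Z$, as one sees by following one point of the support. It follows that
\[
|(g_0-1)S[\ell]|\leq(e-1)\ell.
\]

Let $f$ be the number of fixed points of $g_0$ on $F$. So $f=4,3,2,1$ for $e=2,3,4,6$, and $\tau$ divides $f$. Since $Q$ meets $F$ trivially, the kernel of $g_0-1$ on $S$ is $(E\times F^{g_0})/Q$. It consists of $f/\tau$ translates of $E$, so it contains at most $\ell^2f/\tau$ points of $S[\ell]$. Thus $|(g_0-1)S[\ell]|\geq\ell^2\tau/f$, and we get
\[
\ell\leq(e-1)f/\tau.
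\]
As $\tau>1$, the case $e=6$ does not occur. For $e=2,3$ we get $\ell\leq2$, and for $e=4$ we get $\ell\leq3$. This is impossible, because $\ell\geq3$ and $e$ divides $\ell$.

\step{5} We conclude. By Theorem \ref{main} (ii), $\varphi$ deforms to an embedding. If $d=2$, the two points of $X$ over a base point of $L\otimes K$ would not be separated by $H$. So $L\otimes K$ is globally generated, and Proposition \ref{exist} and Theorem \ref{smoothing} give the ribbons.
\end{proof}

Now let $S$ be an Enriques surface, with $K3$ cover $S'$ and covering involution $\iota$. We consider $Y=S^{[n]}$ for $n\geq2$, and $Y=S'^{[n]}/\iota$ for odd $n\geq3$ (see \cite[Theorem 3.1, Proposition 4.1]{OS}). In both cases $Y$ maps to the symmetric product of $S$, so each $M\in\Pic S$ induces a line bundle $M_n$ on $Y$, and $K_Y=(K_S)_n$. Every line bundle on $Y$ has the form $M_n-k\delta$. In the second case $\delta$ is descended using its natural linearization, and one uses $\Pic(S')^\iota=\Pic(S)/\langle K_S\rangle$.

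\begin{proposition}\label{enr}
Let $Y\subset\PP^N$ be one of these manifolds, and write $L=M_n-k\delta$.
\begin{itemize}
\item[(1)] If $M$ is not divisible by $2$ in $\operatorname{Num}(S)$, then $\varphi$ deforms to an embedding if and only if $N\geq4n+1$.
\item[(2)] If $Y=S'^{[n]}/\iota$, then $N\geq4n+1$ for every embedding.
\end{itemize}
\end{proposition}

\begin{proof}
Moving one point along a curve and fixing the other $n-1$ points away from it, we see that $M$ has positive degree on every curve of $S$. Then $M$ is effective by Riemann--Roch, so $M^2>0$ and $M$ is ample. As before, $k\geq1$.

(1) By Knutsen's theorem \cite[Theorem 1.1]{Kn}, the hypothesis on $M$ implies that $(S,M)$ and $(S,M+K_S)$ lie in the same irreducible component of the moduli of polarized Enriques surfaces. On this component, very ampleness of $M_n-k\delta$ and very ampleness of $(M+K_S)_n-k\delta$ are two open conditions. The first holds at $(S,M)$ and the second holds at $(S,M+K_S)$. So both hold for a general deformation of $(S,M)$. By Theorem \ref{main} (iii) applied to this deformation, $H$ is very ample up to deformation. Now use Theorem \ref{main} (ii).

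(2) There is an elliptic pencil $|2F|$ on $S$ with $(M\cdot F)^2\leq M^2$ (see \cite[Corollary 2.7.1]{CD}). Its general member lifts isomorphically to $S'$. A pencil of degree $n$ on the lift gives $2M\cdot F\geq kn+1$, as in \eqref{ab}. So the Beauville--Bogomolov square of $H$ satisfies
\[
q=2M^2-2(n-1)k^2\geq\tfrac12\left(k^2(n-2)^2+2kn+1\right).
\]
Since $4$ divides $q$, either $q\geq8$ or $(n,q)=(3,4)$.

By \cite{EGL} we have $h^0(L)=\frac12\binom{q/2+n+1}{n}$. If $q\geq8$, then $h^0(L)\geq\frac12\binom{n+5}5\geq\binom{2n+2}2$. As $Y$ is not a projective space, Theorem \ref{zak} gives $N\geq4n+1$. If $(n,q)=(3,4)$, then $h^0(L)=10$, so the sixfold $Y$ embeds in $\PP^9$. It would then be simply connected by \cite{BL}, which is false.
\end{proof}

\begin{remark}\label{open}
By Theorem \ref{main} (ii), $\varphi$ deforms to an embedding for every embedded Enriques manifold if and only if the following two questions have positive answers. Does every embedding satisfy $N\geq4n+1$? Is the pullback of every very ample line bundle very ample up to deformation? In the first question only $N=4n$ is in doubt, by \cite{BL}. We do not know either answer in general.
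\end{remark}

\end{document}
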